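\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\allowdisplaybreaks

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Growth Conditions for Blind STFT Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
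\keywords{Blind phase retrieval; short-time Fourier transform; radar ambiguity problem; Bargmann--Fock space; Wronskian}
\subjclass[2020]{94A12, 30D15, 30H20}

\begin{document}

\begin{abstract}
We study phase retrieval for the short-time Fourier transform when the window is unknown. This problem contains the radar ambiguity problem and the uniqueness problem for frequency-resolved optical gating. We prove that the spectrogram determines both the signal and the window, up to trivial ambiguities and among all pairs in $L^2(\bbR)$, whenever their Bargmann transforms have order less than one. This threshold is sharp. For transforms of exponential type and completely regular growth, we prove uniqueness unless the indicator diagrams differ by rectangles. In particular, a finite sum of time-frequency shifts of Hermite functions is determined by the modulus of its ambiguity function whenever the convex hull of the shifts is not centrally symmetric. Moreover, in all three problems uniqueness holds on a residual set in $L^2$.
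\end{abstract}

\maketitle

\section{Introduction and Main Results}

Phase retrieval asks to what extent a signal is fixed by intensity data. In several applications the measuring device is no better known than the signal. This is true of the probe in ptychography \cite{BEE1} and of the gate pulse in frequency-resolved optical gating (FROG) \cite{Trebino}. In radar, the waveform serves as its own window \cite{BGJ,Jaming}. These applications lead to the blind form of phase retrieval for the short-time Fourier transform (STFT).

For $f,g\in L^2(\bbR)$ and $\lambda=(x,\omega)\in\bbR^2$, write
\[
\pi_\lambda g(t)=\ee{2\pi i\omega t}g(t-x),\qquad
V_gf(\lambda)=\ip{f}{\pi_\lambda g},\qquad \check f(t)=f(-t).
\]
The magnitude $|V_gf|$ does not change when $(f,g)$ is replaced by
\begin{equation}\label{eq:trivial}
(\alpha\pi_\lambda f,\beta\pi_\lambda g)\quad\text{or}\quad
(\alpha\pi_\lambda\check g,\beta\pi_\lambda\check f),\qquad
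\lambda\in\bbR^2,\quad |\alpha\beta|=1.
\end{equation}
We write $(\tilde f,\tilde g)\sim(f,g)$ if $(\tilde f,\tilde g)$ is one of these pairs. A pair of nonzero functions $(f,g)$ is called \emph{determined} if, for all $\tilde f,\tilde g\in L^2(\bbR)$,
\[
|V_{\tilde g}\tilde f|=|V_gf|\implies(\tilde f,\tilde g)\sim(f,g).
\]
No growth condition is imposed on $(\tilde f,\tilde g)$. The problem is to decide which pairs are determined. For $g=f$ it contains the radar ambiguity problem \cite{BGJ,GKR}. For $g=\overline f$ it contains the uniqueness problem for second-harmonic FROG, whose trace is $|V_{\overline f}f|^2$.

Bueckner \cite{Bueckner} proved that almost every pair of finite Hermite expansions is determined. After partial results of de Buda \cite{deBuda}, Bonami, Garrig\'os and Jaming \cite{BGJ} solved the radar problem for generic finite Hermite expansions and for most finite trains of short rectangular pulses. Jaming \cite{Jaming} obtained partial results for time-limited signals. Seifert, Stolz and Tasche \cite{SST} studied blind FROG with the two power spectra as additional data. Bendory, Edidin and Eldar \cite{BEE1,BEE2} treated generic vectors in discrete models. Apart from \cite{Jaming,SST}, these results concern generic members of finite-dimensional families. In this paper, we give growth conditions under which every member of an infinite-dimensional class is determined.

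Our argument is related to an idea of Sun and Zhou \cite{SZ}. To improve the density bound of Grohs, Liehr and Rathmair \cite{GLR} for known windows, they turn local data into constraints on the Wronskian of two Bargmann transforms, and then use its growth to show that it vanishes identically. With an unknown window there are two Wronskians, one for each alternative in \eqref{eq:trivial}, and the local data have to be read off at infinity.

We need some notation. Let $h_n$ be the normalized Hermite functions, with $h_0(t)=2^{1/4}\ee{-\pi t^2}$, and normalize the Bargmann transform by
\[
Bf(z)=\sum_{n\ge0}\ip{f}{h_n}\frac{z^n}{\sqrt{n!}}.
\]
It has order at most $2$ for every $f\in L^2(\bbR)$. It has order less than $1$ exactly when $|\ip{f}{h_n}|=O((n!)^{-\theta})$ for some $\theta>1/2$.

\begin{theorem}\label{thm:order}
Let $f,g\in L^2(\bbR)$ be nonzero. If $Bf$ and $Bg$ have order less than $1$, then $(f,g)$ is determined.

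The bound on the order is sharp. There is a linear combination $f$ of four time-frequency shifts of $h_0$, so that $Bf$ is of exponential type, for which both the radar problem and the FROG problem have a nontrivial solution.
\end{theorem}

Finite Hermite expansions, for which radar uniqueness was conjectured by Bueckner (see \cite{BGJ}), are a special case. The main content of the theorem is the passage to infinite expansions, where degrees cannot be counted, up to the exact order at which uniqueness fails.

At the critical order, we obtain a geometric criterion. A function $F$ of exponential type has \emph{completely regular growth} if
\begin{equation}\label{eq:crg}
R^{-1}\log|F(Rz)|\longrightarrow\max_{\alpha\in K}\re(\alpha z)
\quad\text{in }L^1_{\rm loc}(\bbC)\text{ as }R\to\infty
\end{equation}
for a compact convex set $K$, which we call the \emph{diagram} of $F$. Every exponential polynomial has this property, and its diagram is the convex hull of its exponents \cite{Azarin,Levin}. We write $K_f$ for the diagram of $Bf$. Thus, if $f=\sum_j\pi_{\lambda_j}f_j$ with finitely many distinct $\lambda_j=(x_j,\omega_j)$ and nonzero finite Hermite expansions $f_j$, then $K_f$ is the convex hull of the points $\sqrt\pi(x_j+i\omega_j)$. Below, segments and points count as rectangles.

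\begin{theorem}\label{thm:type}
Suppose that $Bf$ and $Bg$ are of exponential type and completely regular growth. If there are no rectangles $R_1,R_2$ with parallel sides such that
\[
K_f+R_1=-K_g+R_2,
\]
then $(f,g)$ is determined.
\end{theorem}

For radar and FROG, these theorems give the following result.

\begin{corollary}\label{cor:radar}
Let $f,\tilde f\in L^2(\bbR)$ be nonzero.
\begin{enumerate}
\item Suppose that $Bf$ has order less than $1$, or that it is of exponential type and completely regular growth with $K_f$ not centrally symmetric. If $|V_{\tilde f}\tilde f|=|V_ff|$, then $\tilde f=\alpha\pi_\lambda f$ or $\tilde f=\alpha\pi_\lambda\check f$, where $|\alpha|=1$.
\item Suppose that $Bf$ has order less than $1$. If $f$ and $\tilde f$ have the same FROG trace, then $\tilde f(t)=\alpha f(t-x)$ or $\tilde f(t)=\alpha\overline{f(x-t)}$, where $|\alpha|=1$.
\end{enumerate}
\end{corollary}

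For example, (1) applies to any three Gaussian pulses at noncollinear points of the time-frequency plane, whatever their nonzero amplitudes and their overlap. We do not classify the solutions when $K_f$ is centrally symmetric. In particular, collinear pulse trains are not covered.

Without any growth condition, uniqueness is still generic.

\begin{theorem}\label{thm:generic}
The determined pairs form a residual subset of $L^2(\bbR)\times L^2(\bbR)$. The functions $f$ for which both $(f,f)$ and $(f,\overline f)$ are determined form a residual subset of $L^2(\bbR)$.
\end{theorem}

To prove Theorem~\ref{thm:order}, we show that two nonzero Wronskians would satisfy a quadratic relation. For polynomials in the radar problem, this relation is equivalent to an identity in \cite[Section~2]{BGJ}, where it is followed by a divisibility argument that needs simple zeros. We use instead an area inequality, which is insensitive to the number and the multiplicities of the zeros. The counterexamples, like those of \cite{SZ}, come from functions that are periodic along the sides of a rectangle.

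The remainder is arranged as follows. Section~\ref{sec:prelim} restates the problem in the Fock space. Section~\ref{sec:wronskian} derives the relation between the Wronskians. Sections~\ref{sec:order} and~\ref{sec:type} treat order less than one and exponential type, and Section~\ref{sec:generic} proves generic uniqueness. The counterexamples are in Section~\ref{sec:sharp}.

\section{Preliminaries and notations}\label{sec:prelim}

Area measure is denoted by $\mu$. We put $\partial=(\partial_x-i\partial_y)/2$ and $\overline\partial=(\partial_x+i\partial_y)/2$. Zeros and poles are listed with multiplicity.

\subsection{The Bargmann--Fock space}
The following facts are in \cite[Chapter~3]{Groechenig}, up to a dilation. The transform $B$ is unitary from $L^2(\bbR)$ onto the space $\cF$ of entire functions with
\[
\|F\|^2=\frac1\pi\int_\bbC|F(z)|^2\ee{-|z|^2}\rmd\mu(z)
=\sum_{k\ge0}\frac{|F^{(k)}(0)|^2}{k!}<\infty.
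\]
With $e_\alpha(z)=\ee{\alpha z}$, we have $\ip{F}{e_\alpha}=F(\overline\alpha)$, and hence
\begin{equation}\label{eq:pointwise}
|F(z)|\le\|F\|\ee{|z|^2/2}.
\end{equation}
If $a=\sqrt\pi(x-i\omega)$, then $|V_{h_0}f(x,\omega)|^2=|Bf(a)|^2\ee{-|a|^2}$. Up to a unimodular constant, $\pi_{(x,\omega)}$ corresponds to the unitary operator
\[
T_aF(z)=\ee{\overline az-|a|^2/2}F(z-a).
\]
Also, $B\check f(z)=Bf(-z)$ and $B\overline f(z)=\overline{Bf(\overline z)}$. We write $F^z(\zeta)=F(z+\zeta)$.

\subsection{A product formula}
Given two pairs of nonzero functions, set
\[
F_1=Bf,\qquad F_2=B\check g,\qquad G_1=B\tilde f,\qquad G_2=B\check{\tilde g}.
\]
We use the Fourier transform of the spectrogram \cite{GZ,Jaming},
\[
\widehat{|V_gf|^2}(x,\omega)=\big(V_ff\,\overline{V_gg}\big)(-\omega,x).
\]
Comparing Fourier transforms gives
\begin{equation}\label{eq:conv}
|V_gf|^2*|V_{h_0}h_0|^2=|V_{h_0}f|^2*|V_{h_0}\check g|^2.
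\end{equation}

\begin{lemma}\label{lem:product}
Suppose that $F_1,F_2$ are of exponential type. Then $|V_{\tilde g}\tilde f|=|V_gf|$ if and only if $G_1^z,G_2^z\in\cF$ for all $z$ and
\begin{equation}\label{eq:main}
\ip{F_1^z}{F_1^w}\ip{F_2^z}{F_2^w}=\ip{G_1^z}{G_1^w}\ip{G_2^z}{G_2^w},\qquad\forall z,w\in\bbC.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of the Gaussian $|V_{h_0}h_0|^2$ has no zeros. Hence $|V_gf|$ and the right-hand side of \eqref{eq:conv} determine each other. For every $F\in\cF$,
\begin{equation}\label{eq:laplace}
\frac1\pi\int_\bbC|F(\zeta)|^2\ee{-|\zeta|^2}\ee{2\re(\overline z\zeta)}\rmd\mu(\zeta)=\ee{|z|^2}\|F^z\|^2\in[0,\infty].
\end{equation}
By Tonelli's theorem, the Laplace transform of the convolution in \eqref{eq:conv} is a constant multiple of $\ee{2|z|^2}\|F_1^z\|^2\|F_2^z\|^2$. This is finite for all $z$, so it determines the convolution. Thus the two magnitudes agree if and only if $\|F_1^z\|\|F_2^z\|=\|G_1^z\|\|G_2^z\|$ for all $z$.

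In that case \eqref{eq:laplace} with $F=G_i$ is a finite convex function of $z$, so it is locally bounded. Hence $z\mapsto G_i^z$ is an entire $\cF$-valued function. Both sides of \eqref{eq:main} are holomorphic in $z$ and antiholomorphic in $w$. They agree for $z=w$, and therefore everywhere.
\end{proof}

Assume \eqref{eq:main}. Then $(\tilde f,\tilde g)\sim(f,g)$ if and only if $(G_1,G_2)$ or $(G_2,G_1)$ equals $(\alpha T_aF_1,\beta T_{-a}F_2)$ for some $a,\alpha,\beta\in\bbC$. The condition $|\alpha\beta|=1$ follows from the case $z=w=0$. Such a solution of \eqref{eq:main} is called \emph{trivial}.

\subsection{Growth of a second solution}
For finite Hermite expansions, the counterpart of the next lemma follows from the uncertainty principle of \cite{BDJ}.

\begin{lemma}\label{lem:growth}
Suppose that \eqref{eq:main} holds and that $F_1,F_2$ are of exponential type. Then $G_1,G_2$ have order at most $1$ and have $O(r)$ zeros in $|z|\le r$. If $F_1,F_2$ have order less than $1$, then so do $T_aG_1$ and $T_{-a}G_2$ for some $a\in\bbC$.
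\end{lemma}

\begin{proof}
Let $0<\rho\le1$ be such that $|F_i(z)|\le C\ee{C|z|^\rho}$. The norms $\|F_i^z\|$ obey a bound of the same form. By \eqref{eq:pointwise} and \eqref{eq:main},
\begin{equation}\label{eq:growth}
|G_1(z+\zeta)G_2(z)|\le C\ee{|\zeta|^2/2+C|z|^\rho}.
\end{equation}
Taking $\zeta=0$, we see from Jensen's formula that each $G_i$ has $O(r^\rho)$ zeros in $|z|\le r$. Since $G_i$ has order at most $2$, Hadamard's theorem gives
\[
G_i(z)=\ee{a_iz^2+b_iz}\Pi_i(z),
\]
where $\Pi_i$ has order at most $\rho$. The bound on $G_1G_2$ yields $a_1+a_2=0$, and also $b_1+b_2=0$ if $\rho<1$.

For $t>0$, the function $G_1((1+t)z)G_2(z)$ has type $|a_1|(2t+t^2)$ with respect to order $2$. By \eqref{eq:growth}, this type is at most $t^2/2$. Letting $t\to0$ gives $a_1=a_2=0$. If $\rho<1$, take $a=-\overline{b_1}$.
\end{proof}

\section{Wronskian estimates and a quadratic relation}\label{sec:wronskian}

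For a solution of \eqref{eq:main}, we introduce the normalized Wronskians
\begin{equation}\label{eq:pq}
p=\frac{F_1'G_2-F_1G_2'}{2F_1G_2},\qquad q=\frac{F_1'G_1-F_1G_1'}{2F_1G_1}.
\end{equation}
Their poles are simple and their residues are real. Interchanging $G_1$ and $G_2$ interchanges $p$ and $q$. In this section all four functions have order less than $1$.

We first choose circles that stay away from a given set of points. For a nonempty sequence $\cZ$ in $\bbC$, put
\[
\eps(w)=\sum_{b\in\cZ}\frac1{|w-b|}.
\]

\begin{lemma}\label{lem:circles}
Suppose that $\cZ$ has $o(t^\rho)$ points in $|z|\le t$, where $0<\rho<1$. Let $\cZ_0$ be a nonempty subsequence, with counting function $n(t)$. Then there are radii $r_j\to\infty$ such that
\[
\eps_j=\max_{|w|=r_j}\eps(w),\qquad I_j=\int_{|w|=r_j}\sum_{b\in\cZ_0}\frac{|\mathrm dw|}{|w-b|^2}
\]
satisfy $\eps_j\to0$ and $r_j\eps_jI_j+I_j^2=o(n(r_j))$.
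\end{lemma}

\begin{proof}
Fix $s$ with $2\rho/(1+\rho)<s<1$; then $s>\rho$. The function $n(t)/t^\rho$ is upper semicontinuous and tends to $0$. Hence there are arbitrarily large $R$ with $n(t)\le n(R)(t/R)^\rho$ for all $t\ge R$. The mean of $|r-|b||^{-s}$ over $r\in[R,2R]$ is at most
\[
C\max(R,|b|)^{-s}=Cs\int_{\max(R,|b|)}^\infty t^{-s-1}\rmd t.
\]
Summing over $b$ and using Chebyshev's inequality, we find $r\in[R,2R]$ with
\[
\sum_{b\in\cZ}|r-|b||^{-s}\le CR^{\rho-s},\qquad
\sum_{b\in\cZ_0}|r-|b||^{-s}\le Cn(R)R^{-s}.
\]
Now use $\sum y_k\le(\sum y_k^s)^{1/s}$ and $\int_{|w|=r}|w-b|^{-2}|\mathrm dw|\le2\pi/|r-|b||$. For this radius,
\[
\eps_j\le CR^{\rho/s-1},\qquad I_j\le Cn(R)^{1/s}R^{-1}\le Cn(R)R^{\rho/s-\rho-1}\le CR^{\rho/s-1}.
\]
Thus $r\eps_jI_j+I_j^2\le Cn(R)R^{2\rho/s-\rho-1}$, and the exponent is negative.
\end{proof}

Let $\cZ$ consist of the origin and of the zeros and poles of finitely many nonzero meromorphic functions of order less than $1$. By Lemma~\ref{lem:circles}, $\eps$ takes arbitrarily small values. If $m$ is one of these functions, Hadamard's theorem gives $m'/m=\sum\pm(z-b)^{-1}$, summed over its zeros and poles. If $\eps(w)\le1/2$, it follows that $|m'/m|\le2\eps(w)$ on the closed unit disk about $w$. Hence
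\begin{equation}\label{eq:slow}
m(w+\zeta)=m(w)\big(1+O(\eps(w))\big),\qquad|\zeta|\le1.
\end{equation}

\begin{proposition}\label{prop:relation}
Let $F_1,F_2,G_1,G_2$ be nonzero entire functions of order less than $1$ that satisfy \eqref{eq:main}. Then $G_1G_2$ is a constant multiple of $H=F_1F_2$.

Suppose that neither $p$ nor $q$ vanishes identically. Put $u=H'/(2H)$ and $v=u'$, and let $\cZ$ be formed from $F_1,F_2,G_1,G_2,p,q,v$. Then there are $\xi,\eta\in\bbC\setminus\{0\}$ with $\re(\xi\overline\eta)=0$ such that
\begin{equation}\label{eq:quadratic}
pq=\xi q+\eta p
\end{equation}
and, as $\eps(w)\to0$,
\begin{equation}\label{eq:asymptotic}
p(w)=-\overline\xi v(w)+O(\eps(w)|v(w)|),\qquad
q(w)=-\overline\eta v(w)+O(\eps(w)|v(w)|).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be one of the four functions. For $\Phi(\zeta)=\sum\Phi_k\zeta^k$ bounded and holomorphic in the unit disk, define
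\[
L_F\Phi(z)=\sum_{k\ge0}\overline{\Phi_k}\,F^{(k)}(z).
\]
Cauchy's estimate on circles of radius $4k$ shows that $|F^{(k)}(z)|\le C2^{-k}$, locally uniformly in $z$. Therefore
\begin{equation}\label{eq:L}
|L_F\Phi(z)|\le C_z\|\Phi\|_\infty,\qquad
L_F(e_\tau\Phi)(z)=L_F\Phi(z+\overline\tau),\qquad
\ip{F^z}{F^w}=L_F(F^w)(z).
\end{equation}

\medskip\noindent\textbf{Step 1: The products agree.}
Here $\cZ$ is formed from the four entire functions. By \eqref{eq:slow} and \eqref{eq:L},
\[
\ip{F^z}{F^w}=\overline{F(w)}\,(F(z)+o(1))\qquad\text{as }\eps(w)\to0.
\]
So \eqref{eq:main} shows that, whenever $G_1G_2(z)H(z)\ne0$, the quotient $G_1G_2(z)/H(z)$ is the limit of the conjugate of $H(w)/G_1G_2(w)$. It is therefore a constant $c$ with $c=1/\overline c$. Multiplying $G_1$ by $\overline c$ changes neither \eqref{eq:main} nor $p,q$, so we may assume that $G_1G_2=H$. Then
\[
\frac{F_1'}{F_1}=u+(p+q),\quad\frac{F_2'}{F_2}=u-(p+q),\quad
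\frac{G_1'}{G_1}=u+(p-q),\quad\frac{G_2'}{G_2}=u-(p-q).
\]

\medskip\noindent\textbf{Step 2: The first-order term.}
Now let $p,q\not\equiv0$. A nonconstant meromorphic function of order less than $1$ has a zero or a pole. Hence $p$, $q$ and $v$ all have poles. Enlarge $\cZ$ as in the statement. Write $\eps=\eps(w)$ and
\[
N=|p(w)|+|q(w)|+|v(w)|,
\]
so that $0<N\le C\eps$ when $\eps$ is small.

If $F'/F=u+e$, with $e$ one of the four functions $\pm p\pm q$, then \eqref{eq:slow} applied to $p,q,v$ gives
\[
F^w(\zeta)=F(w)\ee{u(w)\zeta}\Big(1+e(w)\zeta+\tfrac12v(w)\zeta^2+O(\eps N)\Big),\qquad|\zeta|\le1.
\]
By \eqref{eq:L}, for fixed $z$,
\[
\ip{F^{z-\overline{u(w)}}}{F^w}
=\overline{F(w)}\Big(F(z)+\overline{e(w)}F'(z)+\tfrac12\overline{v(w)}F''(z)+O(\eps N)\Big).
\]
We substitute this into \eqref{eq:main}, taken at the point $(z-\overline{u(w)},w)$. With $e=p+q$, we have
\[
F_1'F_2-F_1F_2'=2eH,\qquad F_1''F_2+F_1F_2''=H''-2(u^2-e^2)H.
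\]
The same identities hold for $G_1,G_2$ with $e=p-q$. Subtracting the two sides and dividing by $4H(z)\overline{H(w)}$, we obtain
\begin{equation}\label{eq:first}
\overline{p(w)}\,q(z)+\overline{q(w)}\,p(z)+\overline{v(w)}\,p(z)q(z)=O(\eps N)
\end{equation}
for each fixed $z$ with $H(z)\ne0$.

\medskip\noindent\textbf{Step 3: The exact relation.}
We claim that $p$ and $q$ are linearly independent. If $q=\kappa p$, then $\kappa$ is real and nonzero, because the residues are real. In that case \eqref{eq:first} reads
\[
2\overline{p(w)}p(z)+\overline{v(w)}p(z)^2=O(\eps N).
\]
Since $p$ is not constant, two choices of $z$ give $N=O(\eps N)$, which is impossible.

Let $\mathcal R$ be the space of $(a,b,c)\in\bbC^3$ with $aq+bp+cpq\equiv0$. It is the common kernel of finitely many point evaluations. By \eqref{eq:first}, the conjugate of $(p(w),q(w),v(w))$ lies within $O(\eps N)$ of $\mathcal R$, so $\mathcal R\ne\{0\}$. By the claim, $\mathcal R$ is spanned by a vector $(\xi,\eta,-1)$. This proves \eqref{eq:quadratic}. It also gives $N\le C|v(w)|$ and \eqref{eq:asymptotic}.

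Since $(p-\xi)(q-\eta)=\xi\eta$ and neither factor is constant, $\xi\eta\ne0$. Finally, we insert \eqref{eq:asymptotic} into \eqref{eq:quadratic}, divide by $v(w)$ and let $\eps\to0$. This yields $\xi\overline\eta+\eta\overline\xi=0$.
\end{proof}

\section{Uniqueness for order less than one}\label{sec:order}

We now show that \eqref{eq:quadratic} and \eqref{eq:asymptotic} are incompatible. The first gives a pointwise inequality. The second shows that the integrated inequality fails by a multiple of the number of zeros of $H$.

\begin{proof}[Proof of the uniqueness assertion in Theorem~\ref{thm:order}]
By Lemmas~\ref{lem:product} and~\ref{lem:growth}, we may assume that \eqref{eq:main} holds and that all four functions have order less than $1$. If $q\equiv0$, then $G_1$ is a multiple of $F_1$, and $G_2$ is a multiple of $F_2$ by Proposition~\ref{prop:relation}. The solution is then trivial, and the same holds if $p\equiv0$.

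Suppose that $p,q\not\equiv0$. Apply Lemma~\ref{lem:circles} to the sequence $\cZ$ of Proposition~\ref{prop:relation}, taking for $\cZ_0$ the zeros of $H$. Let $D_j=\{|z|<r_j\}$ and $n_j=n(r_j)\ge1$. Since $v=-\frac12\sum_{b\in\cZ_0}(z-b)^{-2}$,
\begin{equation}\label{eq:errors}
r_j\eps_j\int_{\partial D_j}|v||\mathrm dz|=o(n_j),\qquad
\Big(\int_{\partial D_j}|v||\mathrm dz|\Big)^2=o(n_j).
\end{equation}
On $\partial D_j$ we have $|p|+|q|\le C|v|\le C\eps_j$.

\medskip\noindent\textbf{Step 1: A pointwise inequality.}
Put $P=p/\xi$ and $Q=q/\eta$. By \eqref{eq:quadratic}, $(P-1)(Q-1)=1$. Hence $P$ and $Q$ have no common pole, and $\im P\,\im Q\le0$. Since $2\im P\,\im Q=\re(P\overline Q)-\re(PQ)$ and $PQ=P+Q$,
\begin{equation}\label{eq:ineq}
\re\int_{D_j}P\overline Q\rmd\mu\le\re\int_{D_j}(P+Q)\rmd\mu.
\end{equation}
Both integrals converge absolutely, because the poles are simple and distinct.

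\medskip\noindent\textbf{Step 2: The left-hand side is $o(n_j)$.}
Let $\phi=\log|F_1/G_2|$ and $\psi=\log|F_1/G_1|$. Then $p=\partial\phi$ and $q=\partial\psi$. Since $\xi\overline\eta$ is purely imaginary, $\re(P\overline Q)$ is a constant multiple of
\[
4\im(p\overline q)=\phi_x\psi_y-\phi_y\psi_x.
\]
We apply Stokes' theorem after removing disks of radius $\delta$ about the poles. Near a pole of $p$ the function $\psi$ is smooth, and the small circle contributes $O(\delta|\log\delta|)$ to $\int\phi\rmd\psi$. Near a pole of $q$ the function $\phi$ is smooth and $\psi$ is single-valued, so the contribution is $O(\delta)$. Therefore
\[
\int_{D_j}(\phi_x\psi_y-\phi_y\psi_x)\rmd\mu=\int_{\partial D_j}\phi\rmd\psi.
\]
We may subtract any constant from $\phi$ in the last integral. Its modulus is thus at most $\int_{\partial D_j}|\mathrm d\phi|\cdot\int_{\partial D_j}|\mathrm d\psi|$, which is $o(n_j)$ by \eqref{eq:errors}.

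\medskip\noindent\textbf{Step 3: The right-hand side is $-\pi n_j+o(n_j)$.}
The Cauchy--Green formula gives
\[
\int_{D_j}(P+Q)\rmd\mu=\frac1{2i}\int_{\partial D_j}\overline z\,PQ\rmd z
-\frac\pi\xi\sum_{b\in D_j}\overline b\Res_bp-\frac\pi\eta\sum_{b\in D_j}\overline b\Res_bq,
\]
where the sums run over distinct poles. The boundary integral is $o(n_j)$ by \eqref{eq:errors}, since $|PQ|\le C\eps_j|v|$. Integration by parts and the argument principle give
\[
\frac1{2\pi i}\int_{\partial D_j}zv\rmd z=-\frac1{2\pi i}\int_{\partial D_j}u\rmd z=-\frac{n_j}2.
\]
Together with \eqref{eq:asymptotic} and \eqref{eq:errors}, this yields
\[
\sum_{b\in D_j}b\Res_bp=\frac1{2\pi i}\int_{\partial D_j}zp\rmd z=\overline\xi\,\frac{n_j}2+o(n_j).
\]
The residues are real, so $\sum\overline b\Res_bp=\xi n_j/2+o(n_j)$. In the same way, $\sum\overline b\Res_bq=\eta n_j/2+o(n_j)$. Hence the right-hand side of \eqref{eq:ineq} is $-\pi n_j+o(n_j)$.

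For large $j$, Steps 2 and 3 contradict \eqref{eq:ineq}.
\end{proof}

\section{Uniqueness for signals of exponential type}\label{sec:type}

At exponential type the Wronskians need not tend to zero at infinity, and we study their limit values instead. In this section, \eqref{eq:main} holds and $F_1,F_2$ are of exponential type. Let $\cZ$ be the zeros of $F_1F_2G_1G_2$ and put
\[
S(w)=\sum_{b\in\cZ}|w-b|^{-2}.
\]
By Lemma~\ref{lem:growth}, $\cZ$ has $O(r)$ points in $|z|\le r$. We call a sequence $(w_j)$ \emph{regular} if $S(w_j)\to0$ and the limits
\[
\alpha_i=\lim_j\frac{F_i'(w_j)}{F_i(w_j)},\qquad\beta_i=\lim_j\frac{G_i'(w_j)}{G_i(w_j)},\qquad i=1,2,
\]
exist in $\bbC$. Along such a sequence, $(p,q)$ tends to
\[
(\sigma,\tau)=\big((\alpha_1-\beta_2)/2,\ (\alpha_1-\beta_1)/2\big).
\]
Let $\Sigma$ be the set of all these limits.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item If $S(w_j)\to0$ and the limits $\alpha_1,\alpha_2$ exist, then $(w_j)$ has a regular subsequence.
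\item For a regular sequence, $\alpha_1+\alpha_2=\beta_1+\beta_2$, and there is $c\ne0$ with
\begin{equation}\label{eq:limit}
F_1(z+\overline{\alpha_1})F_2(z+\overline{\alpha_2})=\overline c\,G_1(z+\overline{\beta_1})G_2(z+\overline{\beta_2}),\qquad\forall z\in\bbC.
\end{equation}
\item If $(\sigma,\tau),(\sigma',\tau')\in\Sigma$, then $\re\big((\sigma-\sigma')\overline{(\tau-\tau')}\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be one of the four functions, and let $\gamma_j=E'(w_j)/E(w_j)$. Since $E$ has order at most $1$, Hadamard's theorem gives
\[
\frac{E^{w_j}(\zeta)}{E(w_j)}=\ee{\gamma_j\zeta}\Theta_j(\zeta),\qquad
\Theta_j(\zeta)=\prod_{E(b)=0}\Big(1+\frac\zeta{w_j-b}\Big)\ee{-\zeta/(w_j-b)}.
\]
If $S(w_j)\to0$, then $\Theta_j\to1$ locally uniformly. The inequality $|(1+t)\ee{-t}|\le\ee{|t|^2/2}$ gives $|\Theta_j(\zeta)|\le\ee{S(w_j)|\zeta|^2/2}$. So if $\gamma_j\to\gamma$, dominated convergence shows that
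\begin{equation}\label{eq:strong}
E^{w_j}/E(w_j)\to e_\gamma\quad\text{in }\cF\text{ and locally uniformly}.
\end{equation}
If instead $|\gamma_j|\to\infty$, fix $\zeta$ and put $L=|\zeta|+1$. For large $j$, \eqref{eq:pointwise} at a suitable point of modulus $L$ gives
\[
\|E^{w_j}\|\ge\tfrac12|E(w_j)|\ee{|\gamma_j|L-L^2/2},\qquad\text{while}\qquad
|E^{w_j}(\zeta)|\le2|E(w_j)|\ee{|\gamma_j||\zeta|}.
\]
In this case $E^{w_j}/\|E^{w_j}\|\to0$ weakly.

Take $w=w_j$ in \eqref{eq:main} and divide by $\|F_1^{w}\|\|F_2^{w}\|=\|G_1^{w}\|\|G_2^{w}\|$. By \eqref{eq:strong}, the modulus of the left-hand side tends to a positive multiple of $|F_1(z+\overline{\alpha_1})F_2(z+\overline{\alpha_2})|$. Hence neither $G_i^{w_j}/\|G_i^{w_j}\|$ has a weakly null subsequence. The numbers $G_i'(w_j)/G_i(w_j)$ are therefore bounded, which proves (1).

For a regular sequence, \eqref{eq:main} and \eqref{eq:strong} show that $G_1G_2(w_j)/F_1F_2(w_j)$ tends to some $c\ne0$ and that \eqref{eq:limit} holds. The logarithmic derivative of \eqref{eq:limit} at $z=w_j$ gives $\alpha_1+\alpha_2=\beta_1+\beta_2$ in the limit. This proves (2). With $m=(\alpha_1+\alpha_2)/2$, we now have
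\begin{equation}\label{eq:coordinates}
\alpha_1=m+\sigma+\tau,\quad\alpha_2=m-\sigma-\tau,\quad
\beta_1=m+\sigma-\tau,\quad\beta_2=m-\sigma+\tau.
\end{equation}

Finally, evaluate \eqref{eq:limit} along a second regular sequence, whose data we mark with primes. By \eqref{eq:strong},
\[
\exp\big(\alpha_1'\overline{\alpha_1}+\alpha_2'\overline{\alpha_2}-\beta_1'\overline{\beta_1}-\beta_2'\overline{\beta_2}\big)=\overline c\,c'.
\]
By \eqref{eq:coordinates}, this implies $4\re(\sigma'\overline\tau+\tau'\overline\sigma)=\log|c|+\log|c'|$. When the two sequences coincide, we get $4\re(\sigma\overline\tau)=\log|c|$, and likewise for the primed data. Subtracting these identities proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $k_1,k_2$ be the limits \eqref{eq:crg} for $F_1,F_2$, and put $k=k_1-k_2$. The two diagrams are $K_f$ and $-K_g$. Support functions add under Minkowski addition, so the hypothesis says that no rotation of the coordinates $z=x+iy$ brings $k$ to the form
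\begin{equation}\label{eq:exceptional}
a|x|+b|y|+\ell(x,y),\qquad a,b\in\bbR,\quad\ell\text{ linear}.
\end{equation}
Rotating the variable in all four functions preserves \eqref{eq:main}, and multiplies $\sigma$ and $\tau$ by the same unimodular number.

\medskip\noindent\textbf{Step 1: Limits of the Wronskians.}
For fixed $M$, we have $S(w)^{3/4}\le\sum_b|w-b|^{-3/2}$, and so
\[
\int_{|z|<M}S(Rz)^{3/4}\rmd\mu(z)\le C\sum_{b\in\cZ}\max(R,|b|)^{-3/2}=O(R^{-1/2}).
\]
If subharmonic functions converge in $L^1_{\rm loc}$, then so do their gradients \cite[Theorem~3.2.13]{Hormander}. Hence $(F_i'/F_i)(Rz)\to2\partial k_i(z)$ in $L^1_{\rm loc}$. We can thus choose $R_j\to\infty$ such that, for almost every $z$, the sequence $w_j=R_jz$ satisfies the hypothesis of Lemma~\ref{lem:limits}(1) with $\alpha_i=2\partial k_i(z)$.

By Lemma~\ref{lem:limits}(3), a point of $\Sigma$ is determined by $\sigma+\tau=(\alpha_1-\alpha_2)/2$. So $(p,q)(R_jz)$ converges for almost every $z$ to the unique point $(\sigma(z),\tau(z))\in\Sigma$ with
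\begin{equation}\label{eq:gradient}
\sigma(z)+\tau(z)=\partial k(z).
\end{equation}
In particular, $\sigma(z)$ and $\tau(z)$ are homogeneous of degree zero.

This convergence also holds in $L^1_{\rm loc}$. Indeed, on $|z|<M$, Hadamard's theorem writes $p(Rz)$ as a constant depending on $R$, plus a bounded term, plus $O(R)$ terms $\pm\frac12(Rz-b)^{-1}$. Each of the latter has norm $O(1/R)$ in $L^{3/2}$. Convergence almost everywhere forces the constants to be bounded along $R_j$. So $p(R_j\,\cdot)$ is bounded in $L^{3/2}$, and Vitali's theorem applies. The same argument applies to $q$. Since $p$ and $q$ have real residues, it follows that
\begin{equation}\label{eq:real}
\overline\partial\sigma\text{ and }\overline\partial\tau\text{ are real distributions}.
\end{equation}

\medskip\noindent\textbf{Step 2: One of the limits is constant.}
Let $X\subset\bbC^2$ be the real span of the differences of points of $\Sigma$. By Lemma~\ref{lem:limits}(3) and polarization, the quadratic form $\re(\sigma\overline\tau)$ vanishes on $X$.

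Suppose first that both coordinate projections of $X$ have real dimension at most one. If both are lines, they are perpendicular. After a rotation we may therefore assume that $X\subset\bbR\times i\bbR$. Then $\im\sigma$ and $\re\tau$ are constant, and \eqref{eq:real} gives $\partial_y\sigma=0$ and $\partial_x\tau=0$. By homogeneity,
\[
\sigma(z)=\sigma_0+s\sgn x,\qquad\tau(z)=\tau_0+it\sgn y
\]
with real $s,t$. By \eqref{eq:gradient}, $k$ has the form \eqref{eq:exceptional}, which is excluded.

Interchanging $G_1$ and $G_2$ if necessary, we may thus assume that the first projection of $X$ is $\bbC$. If $(0,\tau)\in X$, then $\tau$ is perpendicular to all of $\bbC$, so $\tau=0$. Hence $X$ is the graph of a skew-symmetric map of the plane. That is, $X=\{(\sigma,it\sigma):\sigma\in\bbC\}$ for some real $t$.

If $t\ne0$, then $\overline\partial\tau=it\,\overline\partial\sigma$, and both sides vanish by \eqref{eq:real}. The bounded function $\partial k$ is then entire, so $k$ is linear. This is again excluded. Consequently $t=0$. On $\Sigma$, the coordinate $\tau$ is constant and $\sigma$ takes three noncollinear values.

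\medskip\noindent\textbf{Step 3: A doubly periodic Wronskian.}
With this constant $\tau$, set
\[
Z_1(z)=\frac{F_1(z+\overline\tau)}{G_1(z-\overline\tau)},\qquad
Z_2(z)=\frac{G_2(z+\overline\tau)}{F_2(z-\overline\tau)}.
\]
By \eqref{eq:limit} and \eqref{eq:coordinates},
\[
\frac{Z_1'}{Z_1}(z+2\overline\sigma)=\frac{Z_2'}{Z_2}(z),\qquad\forall(\sigma,\tau)\in\Sigma.
\]
So $Z_1'/Z_1$ has two periods that are linearly independent over $\bbR$. It has only $O(r)$ poles in $|z|\le r$, and therefore none. By Liouville's theorem it is constant. Its limit along a regular sequence is $\alpha_1-\beta_1=2\tau$. Thus $Z_1$ and $Z_2$ are constant multiples of $\ee{2\tau z}$. This says that $G_1$ is a multiple of $T_{-2\overline\tau}F_1$ and $G_2$ is a multiple of $T_{2\overline\tau}F_2$. The solution is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radar}]
(1) For $g=f$, the function $k(z)=k_1(z)-k_1(-z)$ is odd. If it has the form \eqref{eq:exceptional}, then it is linear, and $K_f$ is centrally symmetric. So $(f,f)$ is determined, by Theorem~\ref{thm:order} or Theorem~\ref{thm:type}. Since $\|V_ff\|_2=\|f\|_2^2$, we have $|\alpha|=1$.

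(2) The pair $(f,\overline f)$ is determined by Theorem~\ref{thm:order}. Hence $\tilde f=\alpha\pi_\lambda f_0$ and $\overline{\tilde f}=\beta\pi_\lambda\overline{f_0}$, where $f_0(t)$ is $f(t)$ or $\overline{f(-t)}$. With $\lambda=(x,\omega)$, conjugating the first identity shows that $|\alpha|=|\beta|=1$ and that $\ee{4\pi i\omega t}$ is constant on a set of positive measure. Thus $\omega=0$.
\end{proof}

\section{Generic uniqueness}\label{sec:generic}

The pairs covered by Theorem~\ref{thm:order} are dense. To pass to a residual set, we need the compactness of solutions.

\begin{lemma}\label{lem:compact}
Suppose that $f_j\to f\ne0$ and $g_j\to g\ne0$ in $L^2(\bbR)$, and that $|V_{\tilde g_j}\tilde f_j|=|V_{g_j}f_j|$. After each $(\tilde f_j,\tilde g_j)$ is replaced by an equivalent pair, a subsequence converges to a pair $(\tilde f,\tilde g)$ with $|V_{\tilde g}\tilde f|=|V_gf|$.
\end{lemma}

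\begin{proof}
By Moyal's identity $\|V_gf\|_2=\|f\|_2\|g\|_2$, we may arrange that $\|\tilde f_j\|_2=\|f_j\|_2$ and $\|\tilde g_j\|_2=\|g_j\|_2$. Let $\nu_j$ and $\nu_j'$ be the probability measures with densities proportional to $|V_{h_0}\tilde f_j|^2$ and $|V_{h_0}\check{\tilde g}_j|^2$. By \eqref{eq:conv}, $\nu_j*\nu_j'$ converges in total variation, and so it is tight. Tightness of the convolutions implies that there are $\lambda_j$ for which both $\nu_j*\delta_{\lambda_j}$ and $\nu_j'*\delta_{-\lambda_j}$ are tight \cite[Chapter~III, Theorem~2.2]{Parthasarathy}.

Replace the pair by $(\pi_{\lambda_j}\tilde f_j,\pi_{\lambda_j}\tilde g_j)$. By \eqref{eq:pointwise} and Montel's theorem, the Bargmann transforms converge locally uniformly along a subsequence. By tightness, they converge in $\cF$. The last assertion follows from the continuity of $(f,g)\mapsto V_gf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
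The transformations \eqref{eq:trivial} act on the tensors $f\otimes g$ as a group of unitary operators. The orbits are closed, because $\pi_\lambda\to0$ weakly as $|\lambda|\to\infty$. Let $d$ be the distance between the orbits of two pairs of nonzero functions. It is continuous, and it vanishes exactly for equivalent pairs.

Let $\mathcal X$ be the set of all pairs of nonzero functions, or its subset of pairs $(f,f)$, or its subset of pairs $(f,\overline f)$. For $k\ge1$, let $\mathcal X_k$ consist of those $(f,g)\in\mathcal X$ for which some pair at distance $d\ge1/k$ has the same STFT magnitude. By Lemma~\ref{lem:compact}, $\mathcal X_k$ is closed in $\mathcal X$. By Theorem~\ref{thm:order}, it contains no pair of finite Hermite expansions, so it is nowhere dense. Every pair in $\mathcal X$ outside $\bigcup_k\mathcal X_k$ is determined.
\end{proof}

\section{Optimality on rectangular lattices}\label{sec:sharp}

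We conclude with signals whose Gaussian pulses lie on a rectangular lattice. The construction is related to the Kronecker products used in \cite{BGJ} for nonoverlapping pulses. Here the pulses overlap, and the lattice constants have to be matched.

\begin{proposition}\label{prop:swap}
Let $a,b>0$ and $ab=2\pi$. Let $U_1,U_2$ be nonzero Laurent polynomials in $\ee{az}$, and let $V_1,V_2$ be nonzero Laurent polynomials in $\ee{ibz}$. Then \eqref{eq:main} holds for
\[
(F_1,F_2)=(U_1V_1,U_2V_2),\qquad(G_1,G_2)=(U_1V_2,U_2V_1).
\]
\end{proposition}

\begin{proof}
We have $\ip{e_\alpha^z}{e_\beta^w}=\exp(\alpha z+\overline{\beta w}+\alpha\overline\beta)$. If $\alpha=ja+ikb$ and $\beta=j'a+ik'b$ with integers $j,k,j',k'$, then
\[
\alpha\overline\beta\in jj'a^2+kk'b^2+2\pi i\bbZ.
\]
Expanding both factors gives $\ip{(UV)^z}{(UV)^w}=\ip{U^z}{U^w}\ip{V^z}{V^w}$ for $U\in\{U_1,U_2\}$ and $V\in\{V_1,V_2\}$. So the two sides of \eqref{eq:main} are products of the same four terms.
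\end{proof}

\begin{proof}[Proof of the sharpness assertion in Theorem~\ref{thm:order}]
Let $a=b=\sqrt{2\pi}$ and
\[
U(z)=\ee{az}-\ee{\pi/2},\qquad V(z)=\ee{iaz}-i.
\]
The zeros of $U$ and $V$ are simple and form the sets $a/4+ia\bbZ$ and $a/4+a\bbZ$. Define $f$ by $Bf=UV$. Then $f$ is a linear combination of four time-frequency shifts of $h_0$, and $Bf$ has a double zero at $a/4$.

For the radar problem, let $E^\sharp(z)=E(-z)$. For the FROG problem, let $E^\sharp(z)=\overline{E(-\overline z)}$. In both cases, the pair attached to $f$ is $(F_1,F_2)=(UV,U^\sharp V^\sharp)$. Define $\tilde f$ by $B\tilde f=UV^\sharp$. The pair attached to $\tilde f$ is $(G_1,G_2)=(UV^\sharp,U^\sharp V)$. By Proposition~\ref{prop:swap} and Lemma~\ref{lem:product}, $f$ and $\tilde f$ give the same data.

In both cases the zeros of $V^\sharp$ form the set $-a/4+a\bbZ$, which does not meet $a/4+ia\bbZ$. So $G_1$ has only simple zeros. On the other hand, $T_cF_1$ and $T_cF_2$ have a double zero for every $c\in\bbC$. Hence the solution is not trivial.
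\end{proof}

Taking $U_2=V_2=1$ and $(U_1,V_1)=(U,V)$ in Proposition~\ref{prop:swap} shows, by the same comparison of zeros, that $(f,h_0)$ is not determined either. Here $K_f$ is a square and $K_{h_0}$ is a point. Thus the growth condition in Theorem~\ref{thm:order} is needed for both functions, and rectangles cannot be omitted from Theorem~\ref{thm:type}.

\end{document}
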